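\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Min}{\mathcal{M}}
\newcommand{\Filt}{\mathcal{F}}
\newcommand{\Part}{\mathcal{P}}
\newcommand{\act}{\mathfrak{a}}
\DeclareMathOperator{\Id}{Id}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{formula}[thm]{Formula}
\numberwithin{equation}{section}

\title[A corrected planar diagram algebra]{A corrected planar diagram algebra and a short proof of its invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Avdek's planar diagram algebra of a partitioned Legendrian is a tensor algebra on cyclic words of Reeb chords, with a derivation that counts holomorphic disks. We show that this derivation need not square to zero, even for links in $\R^{3}$, however its outputs are ordered. We repair the definition by letting words on disjoint sets of pieces commute, and prove Avdek's main theorem for the repaired algebra. Filtered stable tame invariance follows in all dimensions from one algebraic lemma and a continuation argument for strips, without Reidemeister moves or bifurcation analysis. Homotopy invariance of cobordism maps is deduced from Ekholm's wall-crossing formula, which we take as an input.
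\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Chekanov-Eliashberg algebra $CE(\Lambda)$ of a Legendrian submanifold is a differential graded algebra (DGA) generated by Reeb chords. Legendrian isotopies change it only by stable tame isomorphisms \cite{Chekanov, EES}. Avdek \cite{Avdek} proposed an extension to Legendrians $\Lambda \subset \R_{t} \times W$ whose components are grouped into \emph{pieces} by a partition $\Part$. His \emph{planar diagram algebra} is the tensor algebra on the cyclic words of chords that visit each piece at most once. It is filtered by word length, and its differential counts disks which may have several positive punctures.

His main result \cite[Theorem 1.1]{Avdek} asserts that this is a filtered DGA, that it is an isotopy invariant, and that cobordisms induce morphisms which are well defined up to homotopy.\footnote{Definitions and numbering refer to the arXiv version of \cite{Avdek}.} This article gives a short proof. The definition has to be corrected first, because the theorem is false as stated.

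\begin{thm}\label{Thm:Counter}
With the definitions of \cite{Avdek}, there is a partitioned two-component link in $(\R^{3}, \xi_{std})$ for which $\partial^{2} \neq 0$. There is a three-component link for which $\partial^{2} \neq 0$ in the tensor algebra whatever rule is used to order the outputs of a disk.
\end{thm}

Write $S(w)$ for the set of pieces visited by a word $w$. We impose the relations
\begin{equation}\label{Eq:Relations}
w w' = w' w \quad \text{whenever} \quad S(w) \cap S(w') = \emptyset,
\end{equation}
and we read the outputs of a disk along its boundary, starting at one of its positive punctures. The generators, gradings, filtration, and holomorphic disks are unchanged. Call the result $PDA'(\Lambda, \Part)$.

\begin{thm}\label{Thm:Main}
Let $(W, \beta)$ be an exact symplectic manifold with finite geometry at infinity, and let $(\Lambda, \Part)$ be a partitioned Legendrian in $\R_{t} \times W$.
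\begin{enumerate}
\item $PDA'(\Lambda, \Part)$ is a max-filtered DGA.
\item Up to filtered stable tame isomorphism, it depends only on the Legendrian isotopy class of $(\Lambda, \Part)$.
\item A partitioned exact Lagrangian cobordism $L$ with positive end $\Lambda^{+}$ and negative end $\Lambda^{-}$ induces a filtered DGA morphism
\[
\Phi: PDA'(\Lambda^{+}, \Part^{+}) \to PDA'(\Lambda^{-}, \Part^{-}).
\]
\item Up to filtered chain homotopy, $\Phi$ is unchanged by deformations of $L$ and of the almost complex structure which fix the ends.
\end{enumerate}
\end{thm}

The standing conventions are those of \cite{Avdek}: $c_{1}(W) = 0$, and the coefficient ring $R$ is $\F = \Z/2\Z$ or $\F[H_{1}(\Lambda)]$. The second ring is used for a cobordism only if it is a homology cobordism.

Parts (1)--(3) use only the standard compactness, transversality, and gluing theorems. For part (4), \cite{Avdek} refers to Ekholm \cite{Ekholm} without further argument. We deduce it from Formula \ref{Formula:Wall}, our restatement of the wall-crossing formula given by Ekholm's abstract perturbation scheme. We have neither reproved that formula nor collated our wording with the printed lemma, so part (4) is conditional on it in the form given here. Nothing else depends on it.

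For the trivial partition the relations \eqref{Eq:Relations} are empty, and Theorem \ref{Thm:Main} is the original statement. In general our algebra and Avdek's have the same abelianization, with the same differential, so they have the same augmentations to $\F$. The bilinearized invariants of \cite[\S 5]{Avdek} use freeness, and we make no claim about them.

\subsection{Overview of the proof}

Removing disks from the planar diagram of a word leaves a collection of regions. These have no natural total order, but those which touch a given piece do. The relations \eqref{Eq:Relations} make this enough to define their product. The product then depends only on what was removed, and identities between counts of disks become identities in the algebra.

For isotopy invariance it suffices to compare two Legendrians close to a given, possibly degenerate, one. The trace of a short isotopy between them induces a DGA morphism. If words are ordered by support and then by approximate action, this morphism is triangular. Its diagonal blocks are tensor products of Floer continuation maps, so they are quasi-isomorphisms. Lemma \ref{Lemma:Key} says that any such morphism yields a stable tame isomorphism.

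This replaces the separate arguments in \cite[Appendix A]{Avdek} for two kinds of triple point move, double point moves, changes of almost complex structure, handle slides, and self-tangencies in high dimensions. In particular, no gluing at a degenerate chord is needed.

\subsection{Comparison with existing arguments}

Planar diagrams and the outline of the proofs of Propositions \ref{Prop:Square} and \ref{Prop:Chain} are Avdek's, although we use none of his lemmas. The disks and their analysis are Ekholm's \cite{Ekholm}. Trace cobordisms and the form of our chain homotopy follow Ekholm, Honda, and K\'{a}lm\'{a}n \cite{EHK}, and Avdek already uses traces to treat handle slides.

The closest precedent for our invariance proof is due to Dimitroglou Rizell and Sullivan \cite{DRS}. They show for $CE$ that the trace of a sufficiently short isotopy induces a stable tame isomorphism, keeping track of the individual births and deaths of chords. We do not distinguish such events. This matters here because one birth of a pair of chords creates many generators at once.

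Lemma \ref{Lemma:Key} adapts Sullivan's splitting of a free algebra into minimal and contractible parts \cite{Sullivan}, using Chekanov's cancellation argument \cite{Chekanov}; see also \cite[\S 2]{PR}. Partially commutative monoids go back to Cartier and Foata \cite{CF}.

\subsection{Organization of this article}

Notation is fixed in \S \ref{Sec:Setup}. The combinatorics of planar diagrams and the analytical inputs are in \S \ref{Sec:Tiles}. Parts (1), (3), and (4) of Theorem \ref{Thm:Main} are proved in \S \ref{Sec:Diff}, the algebraic lemma in \S \ref{Sec:Algebra}, and Theorem \ref{Thm:Counter} in \S \ref{Sec:Computations}. Appendix \ref{App:Invariance} proves part (2).

\section{Geometric setup, words, and gradings}\label{Sec:Setup}

\subsection{Legendrians and cobordisms}

Let $M = \R_{t} \times W$ have dimension $2n-1$, with $\alpha = dt + \beta$ and $\xi = \ker\alpha$. Legendrians are closed and oriented, and $\Lambda_{1}, \dots, \Lambda_{N}$ denote the pieces, which may be disconnected. A Reeb chord $\kappa$ has action $\act(\kappa) = \int_{\kappa}\alpha$.

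A cobordism $L \subset \R_{s} \times M$ is an oriented Lagrangian which agrees with the cylinders over $\Lambda^{\pm}$ outside a compact set. We require $e^{s}\alpha|_{L}$ to have a primitive that is constant on each of the two ends. The pieces of $L$ induce the pieces of $\Lambda^{\pm}$.

An almost complex structure $J$ on $\R_{s} \times M$ is \emph{cylindrical} if it is $s$-invariant, $J\partial_{s} = \partial_{t}$, and $J$ restricts to a $d\alpha$-compatible structure on $\xi$. For a cobordism, $J$ is compatible with $d(e^{s}\alpha)$ and cylindrical for large $|s|$. Outside a compact subset of $M$ we always use lifts of structures on $W$ with finite geometry at infinity \cite{EES}.

\subsection{Words and gradings}

A \emph{word} is a sequence of chords $w = (\kappa_{1}\cdots\kappa_{\ell})$, $\ell \geq 1$, in which $\kappa_{i}$ runs from $\Lambda_{j_{i-1}}$ to $\Lambda_{j_{i}}$, where $j_{1}, \dots, j_{\ell}$ are distinct and $j_{0} = j_{\ell}$. Its \emph{support} is $S(w) = \{j_{1}, \dots, j_{\ell}\}$. Different rotations count as different words.

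Fix the usual grading data and paths from the endpoints of chords to basepoints \cite[\S 2.4]{Avdek}. The grading data are carried along isotopies. Each chord then has its $CE$ degree, and each disk $u$ has a coefficient $e^{[u]} \in R$ which is multiplicative under gluing. When $R = \F$ this coefficient is $1$. Set
\[
|w| = \sum |\kappa_{i}| + (\ell - 1)(3 - n).
\]
A disk with positive chords $a_{1}, \dots, a_{p}$ and negative chords $b_{i}$ has index
\begin{equation}\label{Eq:Index}
\sum |a_{i}| - \sum |b_{i}| - |e^{[u]}| + (p-1)(3-n).
\end{equation}
As usual, degrees are reduced to a quotient of $\Z$ in which this formula holds for the Legendrian or cobordism at hand.

\subsection{The algebra}

Let $X$ be a finite set of graded generators, each with a non-empty support $S(x) \subset \{1, \dots, N\}$. Define
\[
\A(X) = R\langle X\rangle / (xy - yx \ :\ S(x) \cap S(y) = \emptyset),
\]
with $R$ central. It has a basis consisting of the monomials, taken up to swaps of adjacent letters with disjoint supports. In particular $\A(Y) \subset \A(X)$ for $Y \subset X$.

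Let $\Filt^{\ell}$ be the subalgebra generated by the $x$ with $\# S(x) \leq \ell$. Then $\Filt^{\ell}\cdot\Filt^{\ell'} \subset \Filt^{\max(\ell, \ell')}$. A DGA with such a filtration, preserved by its differential, is called \emph{max-filtered}.

An assignment $x \mapsto F(x)$ \emph{respects supports} if each $F(x)$ is a polynomial in generators whose supports lie in $S(x)$. If $S(x) \cap S(y) = \emptyset$, then $F(x)$ commutes with every polynomial in generators supported in $S(y)$. So such an assignment extends to an algebra map or, when source and target agree, to a derivation. Either extension preserves $\Filt$. All differentials and morphisms below respect supports.

The algebra underlying $PDA'(\Lambda, \Part)$ is $\A(X)$, where $X$ is the set of words.

\section{Planar diagrams and moduli spaces}\label{Sec:Tiles}

\subsection{Tilings and their outputs}

The \emph{planar diagram} $D(w)$ is a polygon whose sides, in counterclockwise order, are $\kappa_{1}, I_{j_{1}}, \dots, \kappa_{\ell}, I_{j_{\ell}}$. The oriented arc $I_{j}$ stands for the piece $\Lambda_{j}$.

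A \emph{tile}, called an inscription in \cite{Avdek}, is a subpolygon $P \subset D(w)$ whose sides alternate between segments of the arcs $I_{j}$ and sides marked by chords. There are two kinds of marked side.
\begin{itemize}
\item A \emph{positive} side is one of the sides $\kappa_{i}$ of $D(w)$. Every tile must have at least one.
\item A \emph{negative} side is a properly embedded arc in $D(w)$. If $\partial P$ follows it from $I_{i}$ to $I_{j}$, it is marked by a chord from the $j$th piece to the $i$th.
\end{itemize}
In the case of a cobordism, positive sides carry chords of $\Lambda^{+}$ and negative sides carry chords of $\Lambda^{-}$.

A \emph{tiling} $T$ is a set of disjoint tiles, considered up to isotopy. It is \emph{full} if every $\kappa_{i}$ is a side of some tile. Its \emph{regions} are the closures of the components of the complement of the tiles.

An arc with both ends on $I_{j}$ cuts a bigon off $D(w)$. No tile fits inside this bigon, since a tile has a positive side. This has two consequences. First, the tiles of $T$ which meet $I_{j}$ are linearly ordered along it, as none can meet $I_{j}$ between two segments of another. Second, a region meets each $I_{j}$ in at most one segment. So each region is $D(v)$ for a word $v$ with $S(v) \subset S(w)$. We rotate $v$ so that its pieces occur in the same linear order as in $w$.

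Call a list of the regions \emph{coherent} if, for every $j$, the regions which meet $I_{j}$ are listed in their order along $I_{j}$.

\begin{lemma}\label{Lemma:Order}
Every tiling $T$ of $D(w)$ has a coherent list $v_{1}, \dots, v_{m}$, and the product
\[
\mu_{T}(w) = v_{1}\cdots v_{m}
\]
does not depend on the list. Given tilings $T_{i}$ of the $D(v_{i})$, let $T'$ be the tiling of $D(w)$ obtained by merging the tiles of $T, T_{1}, \dots, T_{m}$ along their common sides. Then
\begin{equation}\label{Eq:Substitution}
\mu_{T'}(w) = \mu_{T_{1}}(v_{1})\cdots\mu_{T_{m}}(v_{m}).
\end{equation}
\end{lemma}

\begin{proof}
One coherent list can be turned into another by swapping adjacent entries which the two lists order differently. Two such regions meet no common $I_{j}$, so their words commute. Hence the product is independent of the list.

If each $v_{i}$ in a coherent list is replaced by a coherent list for $T_{i}$, the result is coherent for $T'$. This gives \eqref{Eq:Substitution}. It also reduces existence to the case of one tile $P$, because tiles can be removed one at a time.

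The regions of $P$ are cut off by its negative sides. They therefore meet $\partial D(w)$ in disjoint intervals which avoid the positive sides of $P$. List them counterclockwise, starting from any positive side of $P$. This traverses each $I_{j}$ without interruption, so the list is coherent.
\end{proof}

\subsection{Counts of holomorphic disks}

A \emph{boundary word} is a polygon whose sides alternate between signed chords and sides labeled by pieces. It records the asymptotics of a punctured disk. Following \cite[\S 2.1]{Ekholm}, it is \emph{admissible} if it has a positive chord and satisfies the following condition: every arc joining sides with the same label cuts off a part whose chords, if any, are all negative and have both ends on one piece. By the observation about bigons, every tile is an admissible boundary word.

Call $(\Lambda, J)$ \emph{regular} if $J$ is cylindrical, the chords are non-degenerate, and the admissible disks of index at most $2$ with boundary on $\R \times \Lambda$ are transversely cut out. Call $(L, J)$ regular if its ends are regular and its admissible disks of index at most $1$ are transversely cut out. For an admissible boundary word $P$, put
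\[
h(P) = \sum_{u} e^{[u]}, \qquad f(P) = \sum_{u} e^{[u]}.
\]
The first sum is over index $1$ disks on $\R \times \Lambda$ with boundary word $P$, modulo translation. The second is over index $0$ disks on $L$ with boundary word $P$. Avdek takes the cylindrical structure to be lifted from $W$ and counts the projected disks. We allow any regular choice.

A \emph{splitting} of a boundary word $P$ for $L$ cuts it along disjoint arcs, marked by chords, into a \emph{core} $Q$ and \emph{leaves} $P_{1}, \dots, P_{m}$ with $m \geq 0$. The leaves are boundary words for $L$, and one of the following holds.
\begin{itemize}
\item $Q$ is a boundary word for $\Lambda^{+}$, and one leaf is attached, by a positive side, to each negative side of $Q$.
\item $Q$ is a boundary word for $\Lambda^{-}$, and one leaf is attached, by a negative side, to each positive side of $Q$.
\end{itemize}
Whenever we cut an admissible polygon, each part is required to have a positive side. The parts are then admissible \cite[Lemma 2.5]{Ekholm}.

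Since $M$ has no closed Reeb orbits, the compactness, transversality, and gluing results of \cite[Appendix B]{Ekholm} take the following form.

\begin{thm}[Ekholm]\label{Thm:Analysis}
Regularity can be achieved by arbitrarily small perturbations of $\Lambda$ and $J|_{\xi}$. For a cobordism with regular ends it can be achieved by a small perturbation of $J$ which keeps the ends fixed, and a structure preserving $\xi$ need only be perturbed on $\xi$. For regular data, $h$ and $f$ count finitely many disks in total, and every admissible $P$ satisfies
\begin{align}
\sum h(P')h(P'') &= 0, \label{Eq:E1}\\
\sum h(Q)f(P_{1})\cdots f(P_{m}) &= 0. \label{Eq:E2}
\end{align}
The first sum is over the ways of cutting $P$ along one chord which is negative for $P'$ and positive for $P''$. The second is over the splittings of $P$.
\end{thm}

Both sums count the ends of one-dimensional moduli spaces. In Appendix \ref{App:Invariance} we also use the same three analytical theorems for strips in generic one-parameter families, including families which stretch a neck; see also \cite{BEHWZ} and \cite[\S 3]{EHK}.

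The next statement is used only in Proposition \ref{Prop:Homotopy}. The sides of an admissible word with a given label $j$ are linearly ordered, by reading counterclockwise from any positive side. This orders those leaves of a splitting which have a side labeled $j$.

\begin{formula}[Wall-crossing, after {\cite[Appendix B, Lemma B.15]{Ekholm}}]\label{Formula:Wall}
A generic path of pairs $(L, J)$ with fixed ends, joining two regular pairs, can be divided at regular pairs into finitely many subpaths with the following property. Name the counts at the endpoints of a subpath $f_{0}$ and $f_{1}$, in a suitable order. Then there are a label $j$ and a finitely supported count $k(P) \in R$ of perturbed disks of index $-1$, vanishing unless $P$ has a side labeled $j$, such that
\begin{equation}\label{Eq:E3}
f_{0}(P) + f_{1}(P) = \sum_{\mathrm{splittings}}\ \sum_{i=1}^{m} h(Q)\,k(P_{i})\prod_{r \neq i} f_{\epsilon(r, i)}(P_{r}).
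\end{equation}
Here $\epsilon(r, i) = 0$ if $P_{r}$ precedes $P_{i}$ in the order given by $j$, and $\epsilon(r, i) = 1$ otherwise.
\end{formula}

In particular $f_{0}(P) = f_{1}(P)$ if $P$ has no side labeled $j$. For a single piece, \eqref{Eq:E3} is the familiar DGA homotopy formula of \cite[\S 3]{EHK}.

\section{Differentials, cobordism morphisms, and homotopies}\label{Sec:Diff}

\subsection{The differential}

For a regular pair $(\Lambda, J)$, let $\partial$ be the derivation with
\[
\partial w = \sum_{P} h(P)\,\mu_{P}(w),
\]
summed over the tiles $P \subset D(w)$. It respects supports. If $P$ has $p$ positive and $m$ negative sides, its $m$ regions contain $\ell - p + m$ chords in total. Comparison with \eqref{Eq:Index} shows that removing a disk lowers degree by its index, so $\partial$ has degree $-1$. Part (1) of Theorem \ref{Thm:Main} therefore reduces to the following.

\begin{prop}\label{Prop:Square}
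$\partial^{2} = 0$.
\end{prop}

\begin{proof}
In characteristic $2$ the map $\partial^{2}$ is a derivation, so it suffices to apply it to a word. By \eqref{Eq:Substitution},
\[
\partial^{2}w = \sum h(P')h(P'')\,\mu_{P' \cup P''}(w),
\]
where $P'$ is a tile in $D(w)$ and $P''$ is a tile in a region of $P'$. If the two are disjoint, the pair occurs in both orders and cancels. Otherwise they share one side and merge into a tile $P$. Every way of cutting $P$ as in \eqref{Eq:E1} arises exactly once, so these terms cancel too.
\end{proof}

\subsection{Cobordism morphisms}

For a regular pair $(L, J)$, let $\Phi$ be the algebra map with
\[
\Phi(w) = \sum_{T\ \mathrm{full}} \Big(\prod_{P \in T} f(P)\Big)\mu_{T}(w).
\]
It respects supports and has degree $0$. The next proposition gives part (3).

\begin{prop}\label{Prop:Chain}
$\Phi\partial^{+} = \partial^{-}\Phi$.
\end{prop}

\begin{proof}
It suffices to check this on a word $w$. A term of $\Phi\partial^{+}w$ is given by a tile $Q$ for $\Lambda^{+}$ and a full tiling of each of its regions. A term of $\partial^{-}\Phi w$ is given by a full tiling and a tile $Q$ for $\Lambda^{-}$ in one of its regions.

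In either case, merge $Q$ with the tiles adjacent to it. This produces a full tiling $T$ of $D(w)$, a tile $P \in T$, and a splitting of $P$ with core $Q$. Every such triple arises exactly once, and by \eqref{Eq:Substitution} its monomial is $\mu_{T}(w)$. For fixed $T$ and $P$, the coefficients sum to zero by \eqref{Eq:E2}.
\end{proof}

\subsection{Chain homotopies}

Chain homotopies can be added, so for part (4) it suffices to treat one subpath in Formula \ref{Formula:Wall}. Let $\Phi_{0}$ and $\Phi_{1}$ be the morphisms defined by $f_{0}$ and $f_{1}$.

\begin{prop}\label{Prop:Homotopy}
If \eqref{Eq:E3} holds, there is a filtered $R$-linear map $K$ of degree $1$ with $\Phi_{0} + \Phi_{1} = K\partial^{+} + \partial^{-}K$.
\end{prop}

\begin{proof}
Let $T$ be a full tiling and let $P \in T$ meet $I_{j}$. Weight each other tile by $f_{0}$ if it meets $I_{j}$ before $P$ does, and by $f_{1}$ otherwise. Let $[T, P]$ be the product of these weights. Define
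\[
K(w) = \sum_{T, P} k(P)\,[T, P]\,\mu_{T}(w), \qquad K(xy) = K(x)\Phi_{1}(y) + \Phi_{0}(x)K(y).
\]
This is compatible with \eqref{Eq:Relations}. Indeed, if words $x$ and $y$ have disjoint supports, we may assume $j \notin S(y)$. Then $K(y) = 0$, and $\Phi_{0}(y) = \Phi_{1}(y)$ commutes with $K(x)$, so $K(xy) = K(yx)$. The map $K$ is filtered because it respects supports.

Both $\Phi_{0} + \Phi_{1}$ and $K\partial^{+} + \partial^{-}K$ obey the same product rule as $K$, so it suffices to compare them on a word $w$. As in the previous proof, $(K\partial^{+} + \partial^{-}K)w$ is a sum over full tilings $T$ with one split tile $P$. Now one polygon is also chosen to carry the weight $k$; it is either a leaf of $P$ or another tile of $T$. The remaining leaves and tiles carry $f_{0}$ or $f_{1}$ according to their position along $I_{j}$ relative to the chosen one. For $K\partial^{+}w$, this description uses the coherence of the list of regions of the core.

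Suppose the chosen polygon is another tile of $T$. Then all the leaves of $P$ which meet $I_{j}$ lie on the same side of it. The sum over splittings of $P$ vanishes by \eqref{Eq:E2}, applied to $f_{0}$ or to $f_{1}$.

By \eqref{Eq:E3}, the terms in which the chosen polygon is a leaf add up to
\[
\sum_{T, P}\big(f_{0}(P) + f_{1}(P)\big)\,[T, P]\,\mu_{T}(w).
\]
For fixed $T$, the sum of the coefficients over $P$ telescopes along $I_{j}$ to $\prod_{P \in T}f_{0}(P) + \prod_{P \in T}f_{1}(P)$. The total is $\Phi_{0}(w) + \Phi_{1}(w)$.
\end{proof}

\section{Max-filtered DGAs and stable tame isomorphisms}\label{Sec:Algebra}

\subsection{Basic definitions}

An \emph{elementary change of generators} of $\A(X)$ replaces one generator $x$ by a homogeneous element $cx + v$, which is assigned the support $S(x)$. Here $c \in R$ is a unit, and $v$ is a polynomial in the other generators with supports in $S(x)$. A \emph{tame isomorphism} is a sequence of such changes followed by a relabeling which preserves degrees and supports.

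A \emph{stabilization} adjoins two generators $e, e'$ with the same support, with $\partial e = e'$ and $\partial e' = 0$. Two DGAs are \emph{filtered stable tame isomorphic} if, after finitely many stabilizations of each, some tame isomorphism intertwines their differentials. These are the notions of \cite[\S 5]{Avdek}, with filtration levels refined to supports. Tame isomorphisms extend to stabilizations, so the relation is transitive.

\begin{lemma}\label{Lemma:Stab}
The inclusion of $\A(X)$ in a stabilization is a filtered chain homotopy equivalence.
\end{lemma}

\begin{proof}
Let $\pi$ be the projection which sets $e = e' = 0$. The relations never exchange two letters from $\{e, e'\}$, so a monomial containing such letters has a well-defined first one. If it is $e'$, let $H$ replace it by $e$. Let $H$ vanish on all other monomials. This is well defined because $e$ and $e'$ commute with the same elements of $X$. Evaluating on monomials $x$, $xey$, and $xe'y$ with $x \in \A(X)$ gives $\partial H + H\partial = \Id + \pi$.
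\end{proof}

\subsection{Triangular morphisms}

Suppose the generators of our algebras are assigned \emph{heights} in a totally ordered set, in such a way that the height of a generator determines its support. Let $V_{\lambda}$ be the $\F$-span of the generators of height $\lambda$. Let $\A_{<\lambda}$ be the unital $R$-subalgebra generated by those of smaller height.

\begin{defn}
A differential or algebra map $F$ is \emph{triangular} if it sends $V_{\lambda}$ into $V_{\lambda} \oplus \A_{<\lambda}$, formed in the target, for every $\lambda$. Its component in $V_{\lambda}$ is the \emph{leading part} $\overline{F}$.
\end{defn}

Leading parts are compatible with composition. So $\overline{\partial}^{2} = 0$, and the leading part of a DGA morphism is a chain map.

A triangular algebra map with invertible leading part is a tame isomorphism. Indeed, Gaussian elimination reduces us to $\overline{F} = \Id$. If the generators are listed by increasing height, then $F(x_{i}) = x_{i} + v_{i}$ with $v_{i}$ a polynomial in earlier generators, and this is a composition of elementary changes.

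\begin{lemma}\label{Lemma:Key}
Let $\Phi: \A \to \A'$ be a triangular morphism between DGAs with triangular differentials. Suppose that $\overline{\Phi}: (V_{\lambda}, \overline{\partial}) \to (V'_{\lambda}, \overline{\partial})$ is a quasi-isomorphism for every $\lambda$. Then $\A$ and $\A'$ are filtered stable tame isomorphic.
\end{lemma}

\begin{proof}
Since $\F$ is a field, each $V_{\lambda}$ has a homogeneous basis made of pairs $e$, $\overline{\partial}e$ and of cycles $z$ representing a basis of its homology. Take the elements $e$, $e' = \partial e$, and $z$ as generators of $\A$. This change is triangular with invertible leading part, so it is tame.

We now alter the generators $z$, in order of increasing height, so that each $\partial z$ becomes a polynomial in the $z$-generators alone. Let $z$ have height $\lambda$. Let $\B$ be generated by all generators of height less than $\lambda$ with support in $S(z)$. Then $\partial z$ is a cycle in $\B$. By induction, $\B$ is an iterated stabilization of the sub-DGA on its $z$-generators. Lemma \ref{Lemma:Stab} therefore gives
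\[
\partial z = y + \partial v,
\]
with $y$ in that sub-DGA and $v \in \B$ of the same degree as $z$. Replace $z$ by $z + v$, whose differential is $y$.

At the end, $\A$ is tamely isomorphic to an iterated stabilization of the DGA $\Min$ generated by the $z$. Do the same for $\A'$ to obtain $\Min'$, and consider the DGA morphism
\[
\Min \hookrightarrow \A \xrightarrow{\ \Phi\ } \A' \xrightarrow{\ \pi\ } \Min'.
\]
After the choice of bases, generators were altered only by lower terms. So this morphism is triangular, and its leading part is the map induced by $\overline{\Phi}$ on homology. That map is invertible, so the morphism is a tame isomorphism.
\end{proof}

\section{Computations}\label{Sec:Computations}

In this section we prove Theorem \ref{Thm:Counter}. We work in $(\R^{3}, dt - y\,dx)$, where the disks counted in \cite{Avdek} are immersed polygons in the $xy$-plane. Every component is its own piece. It suffices to take $R = \F$, since twisted coefficients specialize to this case.

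\subsection{Links with small triangles}

Consider the three Legendrian strands $(t, x, y) = (\gamma(x), x, \gamma'(x))$ given near $x = 0$ by
\[
\gamma_{0} = 0, \qquad \gamma_{\pm} = \epsilon x \pm \tfrac{1}{2}(x^{2} + 3\epsilon^{2}).
\]
They project to the lines $y = 0$ and $y = \epsilon \pm x$, which for $\epsilon > 0$ bound a triangle of area $\epsilon^{2}$. At $x = 0$ there is a chord $a$ from $\gamma_{-}$ to $\gamma_{+}$ of action $3\epsilon^{2}$. The other vertices are chords of action $\epsilon^{2}$, from $\gamma_{-}$ to $\gamma_{0}$ and from $\gamma_{0}$ to $\gamma_{+}$. The boundary of the triangle follows $\gamma_{0}, \gamma_{-}, \gamma_{+}$ counterclockwise, so the corner $a$ is positive and the other two are negative.

Put $\gamma_{-}$ on a component $\Lambda_{i}$, put $\gamma_{+}$ on a different component $\Lambda_{j}$, and put $\gamma_{0}$ on either of these. Then one negative corner is a chord $b$ from $\Lambda_{i}$ to $\Lambda_{j}$. The other is a chord $c$ with both ends on the component containing $\gamma_{0}$.

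Take two or three copies of this model with disjoint projections and with $\epsilon = 0$. Join the strands by generic Legendrian arcs to form the prescribed closed components. Then turn on $\epsilon$ using a cutoff function. For small $\epsilon > 0$ this gives an embedded link. All regions of its diagram other than the small triangles have area bounded below independently of $\epsilon$.

Consider a polygon whose positive corners are distinct chords among the $a_{i}, b_{i}, c_{i}$. By Stokes' theorem its area is $O(\epsilon^{2})$, so it covers only small triangles. These are disjoint, and the corner $a_{i}$ is used at most once, so the polygon is one of the triangles. Hence the differential of a word in these chords has exactly one term for each $a_{i}$ that it contains. This term replaces $a_{i}$ by $b_{i}$ and has one further factor $(c_{i})$. In particular $\partial(c_{i}) = 0$.

\subsection{A two-component link}

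Let $a_{1}, b_{1}$ run from $\Lambda_{2}$ to $\Lambda_{1}$, let $a_{2}, b_{2}$ run from $\Lambda_{1}$ to $\Lambda_{2}$, and put both $c_{1}$ and $c_{2}$ on $\Lambda_{2}$. The rule of \cite[Definition 3.4]{Avdek} orders outputs by their first appearance along $\partial D(w)$, starting from the end of the first chord of $w$. For the words below, the output of length two meets the first arc $I_{1}$, while $(c_{i})$ meets only $I_{2}$. So that rule gives
\begin{gather*}
\partial(a_{1}a_{2}) = (b_{1}a_{2})(c_{1}) + (a_{1}b_{2})(c_{2}),\\
\partial(b_{1}a_{2}) = (b_{1}b_{2})(c_{2}), \qquad \partial(a_{1}b_{2}) = (b_{1}b_{2})(c_{1}).
\end{gather*}
In the tensor algebra we obtain
\[
\partial^{2}(a_{1}a_{2}) = (b_{1}b_{2})(c_{2})(c_{1}) + (b_{1}b_{2})(c_{1})(c_{2}) \neq 0.
\]
This contradicts the step in the proof of \cite[Theorem 4.1]{Avdek} which asserts that the operators of two disjoint disks commute. The example in \cite[\S 6.5]{Avdek} has a differential of the same shape, but there $c_{1} = c_{2}$, which hides the problem. With our ordering, $(c_{2})$ stands on the left, and both terms equal $(c_{2})(b_{1}b_{2})(c_{1})$.

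\subsection{A three-component link}

For $i \in \Z/3\Z$, let $a_{i}, b_{i}$ run from $\Lambda_{i-1}$ to $\Lambda_{i}$, and put $c_{i}$ on $\Lambda_{i}$. Let $w = (a_{1}a_{2}a_{3})$, and fix any rule for ordering and rotating outputs. Then $\partial w$ has three terms. The $i$th is a product, in some order, of $(c_{i})$ and a word $w_{i}$ of length three.

Two of the three terms have $(c_{i})$ on the same side. By symmetry, say that they are $(c_{1})w_{1}$ and $(c_{2})w_{2}$. Exactly two terms of $\partial^{2}w$ contain both $(c_{1})$ and $(c_{2})$, one from $(c_{1})\partial w_{1}$ and one from $(c_{2})\partial w_{2}$. They begin with different letters, so they do not cancel in the tensor algebra. This completes the proof of Theorem \ref{Thm:Counter}. \qed

\appendix

\section{Proof of isotopy invariance}\label{App:Invariance}

\begin{prop}\label{Prop:Local}
Let $\Lambda_{\ast}$ be a partitioned Legendrian with finitely many chords, possibly degenerate, and let $J_{\ast}$ be cylindrical. Then $(\Lambda_{\ast}, J_{\ast})$ has a $C^{\infty}$ neighborhood $U$ in which any two regular pairs $(\Lambda^{0}, J^{0})$ and $(\Lambda^{1}, J^{1})$ have filtered stable tame isomorphic algebras.
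\end{prop}

This implies part (2) of Theorem \ref{Thm:Main}, including independence of $J$. Indeed, in a generic Legendrian isotopy the only degenerations are isolated births and deaths of chords \cite[\S 2]{EES}, so there are finitely many chords at all times. Choose also a path of cylindrical structures, and cover the path of pairs by finitely many neighborhoods $U$. Consecutive neighborhoods share a regular pair, since regular pairs are dense.

The rest of this appendix proves the proposition.

\subsection{Short cobordisms}

Identify a neighborhood of $\Lambda_{\ast}$ with a neighborhood of the zero section in the jet space of $\Lambda_{\ast}$, so that $\alpha = dz - p\,dq$. Nearby Legendrians are then $1$-jets of small functions. Let $g_{s}$, $s \in \R$, be a path of small functions, constant for large $|s|$ and with small derivative $\dot{g}_{s}$. Put
\[
L_{g} = \{ (s, z, q, p) \ :\ z = g_{s}(q) + \dot{g}_{s}(q),\ p = dg_{s}(q) \}.
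\]
On $L_{g}$ we have $\alpha = \dot{g}\,ds + d\dot{g}$, and so $e^{s}\alpha = d(e^{s}\dot{g})$. Thus $L_{g}$ is an exact Lagrangian concordance. We equip it with a structure $J$ which satisfies $J\partial_{s} = \partial_{t}$ and restricts to an $s$-dependent compatible structure on $\xi$.

Call $L_{g}$ \emph{$\delta$-short} if $\dot{g}_{s}$ vanishes outside at most two intervals of length $\delta$. In that case choose a non-decreasing function $\phi(s)$, going from $0$ to $3\delta$, with $\phi' = 1$ on these intervals. The form $\theta = e^{\phi}\alpha$ restricts to $d(e^{\phi}\dot{g})$ on $L_{g}$. Moreover $d\theta = e^{\phi}(\phi'\,ds \wedge \alpha + d\alpha)$ is non-negative on complex lines. By Stokes' theorem, a disk with one positive chord $a$ and negative chords $b_{1}, \dots, b_{m}$ satisfies
\begin{equation}\label{Eq:Action}
\sum \act(b_{i}) \leq e^{3\delta}\act(a).
\end{equation}
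Cylinders are included, as the case of constant $g_{s}$.

Let $\Sigma$ be the finite set of actions of the chords of $\Lambda_{\ast}$. If $\Sigma$ is empty, nearby Legendrians have no chords and there is nothing to prove. Otherwise make the following choices, in order.
\begin{enumerate}
\item Choose $\eta > 0$ so that distinct elements of $\Sigma \cup \{0\}$ differ by more than $4\eta$.
\item Choose $\delta > 0$ with $(e^{3\delta} - 1)(\max\Sigma + \eta) < \eta$.
\item Choose $U$ so small that interpolating between its functions over intervals of length $\delta$ keeps $L_{g}$ inside the chart. Require also that every chord $\kappa$ of a Legendrian in $U$ has action within $\eta$ of some $\sigma(\kappa) \in \Sigma$.
\end{enumerate}
The last condition can be met because $\Lambda_{\ast}$ is compact and embedded. We call $\sigma(\kappa)$ the \emph{level} of $\kappa$.

For disks as in \eqref{Eq:Action} with ends in $U$, we get $\sum\act(b_{i}) < \sigma(a) + 2\eta$. Every chord has action greater than $3\eta$. It follows that
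\begin{equation}\label{Eq:Level}
\sigma(b_{i}) \leq \sigma(a) \text{ for all } i, \quad \text{and equality for some } i \text{ forces } m = 1.
\end{equation}
We call a disk for which equality holds a \emph{level strip}.

\subsection{Continuation of level strips}

Choose regular $\delta$-short cobordisms $L$ from $(\Lambda^{0}, J^{0})$ to $(\Lambda^{1}, J^{1})$ and $L'$ in the other direction, each interpolating over a single interval.

Fix an initial piece, a terminal piece, and a level. Let $C^{0}$ and $C^{1}$ be the $\F$-spans of the corresponding chords of $\Lambda^{0}$ and $\Lambda^{1}$. Counting rigid level strips on the two cylinders, on $L$, and on $L'$ defines maps
\[
d: C^{i} \to C^{i}, \qquad \varphi: C^{0} \to C^{1}, \qquad \psi: C^{1} \to C^{0}.
\]

\begin{lemma}\label{Lemma:Continuation}
The map $\varphi$ is a chain homotopy equivalence $(C^{0}, d) \to (C^{1}, d)$.
\end{lemma}

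\begin{proof}
First, level strips on $\delta$-short cobordisms can only break into level strips. Indeed, by exactness each component of a limit building has exactly one positive puncture. By \eqref{Eq:Level}, levels do not increase along the chain of components joining the two ends. So they are constant along it, and \eqref{Eq:Level} then says that each component in the chain is a strip. There is nowhere to attach any other component.

Floer's continuation argument now applies. The ends of the one-dimensional moduli spaces give $d^{2} = 0$, $d\varphi = \varphi d$, and $d\psi = \psi d$. Next concatenate $L$ and $L'$ with a neck of length $r \in [0, \infty)$. Extend this family to $r \in [-1, 0]$ by deforming $g_{s}$ linearly to the constant path and deforming $J$ to $J^{0}$. Every cobordism in the family is $\delta$-short.

For a generic such family, let $\chi: C^{0} \to C^{0}$ count the level strips of index $-1$. Those of index $0$ form a one-manifold. Its ends at $r = -1$ are the trivial strips, its ends at $r = \infty$ are counted by $\psi\varphi$, and its other ends are counted by $d\chi + \chi d$. Thus $\psi\varphi + \Id = d\chi + \chi d$. The same argument applies to $\varphi\psi$.
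\end{proof}

The next lemma is needed only for $R = \F[H_{1}(\Lambda)]$. Changing the paths to the basepoints multiplies each word by a unit, which is a tame change. So we may choose these paths freely.

\begin{lemma}\label{Lemma:Twisted}
If $\delta$ and $U$ are small enough, the paths can be chosen so that $e^{[u]} = 1$ for every level strip $u$ counted by $d$ or $\varphi$.
\end{lemma}

\begin{proof}
Surround the pair of endpoints of each chord of $\Lambda_{\ast}$ by a small ball in $\Lambda_{\ast} \times \Lambda_{\ast}$, with the balls disjoint. Parameterize a level strip $u$ by $\R \times [0, 1]$. We claim that the path $\tau \mapsto (u(\tau, 0), u(\tau, 1))$, projected to $\Lambda_{\ast} \times \Lambda_{\ast}$, stays in the union of the balls, and hence in one ball. The lemma follows from the claim: give each chord of $\Lambda^{0}$ or $\Lambda^{1}$ the paths of the nearby chord of $\Lambda_{\ast}$, extended inside its ball.

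Suppose the claim fails. Then there are level strips $u_{\nu}$ of some fixed level $\sigma$ whose paths are outside the balls at $\tau = 0$. They lie on $\delta_{\nu}$-short cobordisms with $\delta_{\nu} \to 0$, and the data converge smoothly to $(\R \times \Lambda_{\ast}, J_{\ast})$, uniformly in $s$. The actions of both asymptotic chords tend to $\sigma$, and the primitives $e^{\phi}\dot{g}$ tend to $0$. Stokes' theorem gives
\[
0 \leq \int u_{\nu}^{\ast}d\alpha \leq \int u_{\nu}^{\ast}d\theta_{\nu} \to 0, \qquad \int_{\{0\} \times [0, 1]}u_{\nu}^{\ast}\theta_{\nu} \to \sigma.
\]

As in the proof of SFT compactness \cite{Abbas, BEHWZ}, the $u_{\nu}$ have bounded Hofer energy. Their gradients are therefore bounded, since a bubble would be a non-constant plane or half-plane with finite energy and zero $d\alpha$-area, and no such curve exists. After translations in $s$, a subsequence converges on compact sets to a strip $u$ on $\R \times \Lambda_{\ast}$ with zero $d\alpha$-area.

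The projection of $u$ to $W$ is thus constant, and $t$ increases by $\sigma > 0$ from $u(0, 0)$ to $u(0, 1)$. So these two points lie over the endpoints of a chord of $\Lambda_{\ast}$. This contradicts the choice of the $u_{\nu}$.
\end{proof}

\subsection{Leading parts}

Choose a total order on the subsets of $\{1, \dots, N\}$ which refines inclusion. Give a word $w = (\kappa_{1}\cdots\kappa_{\ell})$ of $\Lambda^{0}$ or $\Lambda^{1}$ the height
\[
\Big(S(w),\ \sum\sigma(\kappa_{i})\Big),
\]
and order heights lexicographically. Let $\Phi$ be the morphism induced by $L$.

Consider a tiling which contributes to $\partial w$ or $\Phi w$, and one of its regions $D(v)$. If $S(v) \neq S(w)$, then $v$ is lower than $w$.

If $S(v) = S(w)$, then $D(v)$ meets every arc $I_{j}$. So $v = (\kappa'_{1}\cdots\kappa'_{\ell})$, where the side $\kappa'_{i}$ either is the side $\kappa_{i}$ or cuts off a part of $D(w)$ containing $\kappa_{i}$ and no other chord of $w$. Such a part contains exactly one tile. The only positive side of that tile is $\kappa_{i}$, and $\kappa'_{i}$ is one of its negative sides. By \eqref{Eq:Level}, $\sigma(\kappa'_{i}) \leq \sigma(\kappa_{i})$ for all $i$. Hence $v$ is lower than $w$ unless every tile is a level strip, in which case $D(v)$ is the only region.

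Together with Lemma \ref{Lemma:Twisted}, this shows that both differentials and $\Phi$ are triangular, with leading parts
\[
\overline{\partial}(\kappa_{1}\cdots\kappa_{\ell}) = \sum_{i}(\kappa_{1}\cdots d\kappa_{i}\cdots\kappa_{\ell}), \qquad \overline{\Phi}(\kappa_{1}\cdots\kappa_{\ell}) = (\varphi\kappa_{1}\cdots\varphi\kappa_{\ell}),
\]
expanded multilinearly. Sort the words of a given height $\lambda$ by their sequences of pieces and of levels. This writes $(V_{\lambda}, \overline{\partial})$ as a direct sum of tensor products of the complexes of Lemma \ref{Lemma:Continuation}, and $\overline{\Phi}$ as the corresponding sum of tensor products of the maps $\varphi$. By the K\"{u}nneth theorem, $\overline{\Phi}$ is a quasi-isomorphism. Lemma \ref{Lemma:Key} now proves Proposition \ref{Prop:Local}. \qed

\end{document}
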